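# Hyperbolic links without Neuwirth surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuwirth conjectured that every non-trivial knot lies on a closed surface in which its complement is connected and essential. We show that the corresponding statement for hyperbolic links is false. There are infinitely many two-component hyperbolic links with the property that any closed surface which contains the link, and is essential in its exterior, is a union of two Seifert surfaces. We also give infinitely many hyperbolic knots with at most one non-zero integral boundary slope. The conjecture for knots remains open.

## 1. Introduction

Let $L\subset S^3$ be a link with exterior $X$. A *Neuwirth surface* for $L$ is a closed surface $S\supset L$ such that $S\cap X$ is connected and essential. Here *essential* means incompressible and boundary incompressible, with no sphere or boundary parallel components. Neuwirth [Ne] conjectured in 1963 that every non-trivial knot has such a surface.

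Culler and Shalen [CS] proved that a non-trivial knot exterior always contains a separating essential surface, but their method gives no control over its boundary. The conjecture itself is known for alternating knots [Au], adequate knots [Oz] and Montesinos knots [OR], among others. Most of these results come from an essential non-orientable spanning surface, whose regular neighbourhood is bounded by a Neuwirth surface. Dunfield [Du] found hyperbolic knots with no such spanning surface, though his main example still has a Neuwirth surface. See [Ki, Remark 5.19] for the present state of the problem.

The constructions of [Oz, OR] are carried out for links as well as knots, so it is natural to ask whether the conjecture holds for links. Some hypothesis is needed, since the Hopf link has no Neuwirth surface. Our main result says that hyperbolicity is not enough. We know of no earlier hyperbolic example.

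In Section 3 we define two-component links $L_{n,q}=K_{n,q}\cup G_{n,q}$, for integers $n$ and odd $q$.

**Theorem 1.1.** *Let $n$ be sufficiently large and let $q>2n$ be odd. Then $L_{n,q}$ is a hyperbolic link in $S^3$ with linking number $\pm(2n-1)$, and $G_{n,q}$ is unknotted. If a closed surface $S\supset L_{n,q}$ meets the exterior in an essential surface, then $S$ is the union of two subsurfaces with common boundary $L_{n,q}$. In particular, $L_{n,q}$ has no Neuwirth surface.*

The conclusion cannot be strengthened to exclude all such $S$, because two parallel copies of an essential Seifert surface always give one.

We do not settle Neuwirth's conjecture for knots. For a knot, a Neuwirth surface has integral boundary slope, and our second result leaves room for only one such slope other than the longitude. Dunfield's main example has four.

**Theorem 1.2.** *For $n$ and $q$ as above, $K_{n,q}$ is a hyperbolic knot with at most one non-zero integral boundary slope. The $K_{n,q}$ include infinitely many distinct knots.*

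Our examples are Dehn fillings of a manifold built from two ideal octahedra, described in Section 2. It is a fundamental shadow link complement in the sense of Costantino and Thurston [CT]. The fillings are modelled on those of chain links that produce the knots of Eudave-Muñoz [EM] (see also [MPR]), but we verify directly everything we need about them.

Each face of the octahedron gives a relation between three peripheral elements. When the group acts on the tree dual to an essential surface, such a relation determines how the three axes overlap. We derive this in Section 4 from the product formulas of Culler–Morgan [CM] and Alperin–Bass [AB]. Each edge lies in two faces, so each overlap can be computed in two ways. In Section 5 we solve the resulting piecewise linear equations, and in Section 6 we deduce the theorems.

## 2. Two ideal octahedra

Let $O\subset\mathbb H^3$ be the regular ideal octahedron with vertices
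$$K=\infty,\quad A=0,\quad B=1,\quad A'=1+i,\quad B'=i,\quad G=\tfrac12(1+i).$$
We colour its faces as follows.

| colour | faces at $K$ | faces at $G$ |
|---|---|---|
| shaded | $KAB,\ KA'B'$ | $GBA',\ GB'A$ |
| white | $KBA',\ KB'A$ | $GAB,\ GA'B'$ |

Let $\rho(z)=1+i-z$ be the rotation through $\pi$ about the diagonal $KG$. Glue $O$ to its mirror image, using the identity on white faces and $\rho$ on shaded faces. Four right angles meet at each edge, and the vertex links are unit squares. So we obtain a complete orientable hyperbolic manifold $N=\mathbb H^3/\Gamma$. It has four cusps, represented by $K,G,A,B$.

The group $\Gamma$ is the orientation preserving subgroup of a group $\tilde\Gamma$. The latter is generated by the reflections in the white faces and the maps $\sigma\rho$, where $\sigma$ is a reflection in a shaded face.

### 2.1. Peripheral subgroups

For $\xi\in\{A,B,A',B'\}$ put
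$$T_\xi(t)=\begin{pmatrix}1+\xi t&-\xi^2t\\ t&1-\xi t\end{pmatrix}\in PSL_2(\mathbb C).$$
Define $T_G(t)$ by the same formula with $2it$ in place of $t$, and let $T_K(t)$ be the map $z\mapsto z+t$. In each case $T_\xi(t)$ is translation by $t$, in coordinates where the link of $\xi$ is a unit square with horizontal shaded sides. We write
$$h_\xi=T_\xi(2),\qquad \lambda_\xi=T_\xi(2i).$$
These lie in $\Gamma$, being products of reflections in two white faces and in two shaded faces respectively.

Let $\Gamma_\xi$ be the stabiliser of $\xi$ in $\Gamma$. The cusps $A$ and $B$ each consist of four squares, so $\Gamma_\xi=\langle h_\xi,\lambda_\xi\rangle$ for $\xi\neq K,G$. The cusps $K$ and $G$ each consist of two squares, and their face pairings give
$$\Gamma_\xi=\{T_\xi(t): t\in(1+i)\mathbb Z[i]\}\qquad(\xi=K,G).$$

Multiplying matrices gives the following relations.
$$h_K=h_Bh_A,\tag{1}$$
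$$\lambda_{B'}\lambda_K\lambda_A=1,\tag{2}$$
$$h_A=h_Gh_{B'},\tag{3}$$
$$T_G(1+i)^{-1}=T_K(1+i)\,T_A(-2+2i).\tag{4}$$

The symmetries of $O$ that preserve the colouring and the pair $\{K,G\}$ normalise $\Gamma$. They permute the $h_\xi$, and the $\lambda_\xi$, up to inversion. They are transitive on the faces of each colour. One of them exchanges $A$ and $B$ while fixing $K$ and $G$, and another exchanges $K$ and $G$. So (1) and (2) give the following *face relations*.

- At each shaded face, the three elements $h_\xi^{\pm1}$ have product $1$, for a suitable order and signs.
- At each white face, the same holds for the three elements $\lambda_\xi^{\pm1}$.

Also $T_K(1+i)$ takes $A$ to $A'$, and $T_K(i-1)$ takes $B$ to $B'$. Hence the edges $KA,KA'$ are $\Gamma$-equivalent, as are $KB,KB'$. The same holds with $G$ in place of $K$.

**Lemma 2.1.** *If $\xi\in\{K,G\}$ and $\eta\in\{A,B,A',B'\}$, then $\Gamma_\xi$ and $\Gamma_\eta$ generate $\Gamma$.*

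*Proof.* By symmetry it suffices to consider $H=\langle\Gamma_K,\Gamma_A\rangle$. By (1) and (2), and conjugation by $T_K(i-1)$, the group $H$ contains $\Gamma_B$ and $\Gamma_{B'}$. By (3) and (4) it contains $\Gamma_G$.

Let $r$ and $r'$ be the reflections in $KB'A$ and $GAB$. Then $r$ normalises $H$, and $rr'=h_A^{\pm1}$. Every face contains $K$ or $G$, so $\tilde\Gamma$ is generated by $\Gamma_K,\Gamma_G,r,r'$. Thus $\tilde\Gamma=H\cup Hr$, and $H=\Gamma$. $\square$

## 3. The links

Let $X_n$ be obtained by truncating $N$ and Dehn filling the cusps $A$ and $B$ so that
$$\lambda_A=h_A^{\,n},\qquad \lambda_B=h_B^{\,1-n}.\tag{5}$$
For odd $q$, fill the two remaining boundary tori along the primitive classes
$$\mu_K=h_K,\qquad \mu_G=T_G\big(q+(2q+1)i\big).$$
Call the cores of these last two solid tori $K_{n,q}$ and $G_{n,q}$. Their union $L_{n,q}$ has exterior $X_n$.

**Proposition 3.1.** *The closed manifold obtained in this way is $S^3$. The knot $G_{n,q}$ is trivial, and the linking number of $L_{n,q}$ is $\pm(2n-1)$.*

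*Proof.* First impose only (5) and $h_K=1$. By Lemma 2.1 the quotient of $\Gamma$ is generated by $a=h_A$ and $k=T_K(1+i)$. In this quotient $T_K(i-1)=k$ and $\lambda_K=k^2$. By (1) and (5),
$$h_{B'}=ka^{-1}k^{-1},\qquad \lambda_{B'}=ka^{n-1}k^{-1}.$$
So (2) becomes $ka^{n-1}ka^n=1$.

Put $s=ka^{n-1}$. Then $a=s^{-2}$ and $k=s^{2n-1}$, so the quotient is cyclic, generated by $s$. By (3) and (4) we have $h_G=s^{-4}$ and $T_G(1+i)=s^{-1}$. Therefore
$$\mu_G=T_G(1+i)^{2q+1}\,h_G^{-(q+1)/2}=s^{-(2q+1)+2(q+1)}=s.$$
The closed manifold is thus simply connected, and so is $S^3$ by Perelman's theorem [MT].

The cyclic quotient is the group of $G_{n,q}$, so this knot is trivial. Finally, $K_{n,q}$ is homotopic to $k=\mu_G^{2n-1}$ in the complement of $G_{n,q}$. $\square$

When $q>2n$, the slopes used at $A$, $B$ and $G$ all become long as $n\to\infty$. By Thurston's hyperbolic Dehn surgery theorem [Th], both $L_{n,q}$ and $K_{n,q}$ are hyperbolic for large $n$. The volumes of the knot complements are less than that of $N$ and converge to it, so infinitely many different knots occur.

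## 4. Axes in trees

We consider isometries of a simplicial tree, without inversions. Write $\|\alpha\|$ for the translation length of $\alpha$. Let $C_\alpha$ be its axis if $\alpha$ is hyperbolic, and its fixed subtree if $\alpha$ is elliptic. We use the following standard facts; see [CM, §1] and [AB, §8].

**(T1)** If $C_\alpha$ and $C_\beta$ meet, then $\|\alpha\beta\|\le\|\alpha\|+\|\beta\|$. If they are at distance $d>0$, then
$$\|\alpha\beta\|=\|\alpha\|+\|\beta\|+2d.$$
In that case $C_{\alpha\beta}$ contains the shortest path between them. It meets $C_\alpha$ and $C_\beta$ in segments of length exactly $\|\alpha\|$ and $\|\beta\|$.

**(T2)** Let $\alpha,\beta$ be hyperbolic, with axes meeting in a segment of finite length $o\geq 0$.

- If $o=0$, or the translation directions agree, then $\|\alpha\beta\|=\|\alpha\|+\|\beta\|$. Moreover $C_{\alpha\beta}$ meets $C_\alpha$ and $C_\beta$ in segments of length $o+\|\alpha\|$ and $o+\|\beta\|$.
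- If the directions are opposite and $o<\min(\|\alpha\|,\|\beta\|)$, then $\|\alpha\beta\|=\|\alpha\|+\|\beta\|-2o$.
- If the directions are opposite and $o\ge\min(\|\alpha\|,\|\beta\|)$, then $\|\alpha\beta\|\le\big|\|\alpha\|-\|\beta\|\big|$. Equality holds when $o>\min(\|\alpha\|,\|\beta\|)$.

For hyperbolic $\alpha,\beta$ whose axes do not share a ray, define the *overlap*
$$\langle\alpha,\beta\rangle=\begin{cases}\operatorname{length}(C_\alpha\cap C_\beta)&\text{if the axes meet,}\\-2\operatorname{dist}(C_\alpha,C_\beta)&\text{otherwise.}\end{cases}$$

**Lemma 4.1.** *Let $\alpha\beta\gamma=1$, where all three elements are hyperbolic and no two axes share a ray. Then*
$$\langle\alpha,\beta\rangle+\|\gamma\|=\langle\beta,\gamma\rangle+\|\alpha\|=\langle\gamma,\alpha\rangle+\|\beta\|.$$
*Call this number $\Theta$. If the translation lengths are $x\le y\le z$, then*
$$\Theta=\tfrac12(x+y+z)\ \text{ if }z<x+y,\qquad \Theta\ge z\ \text{ if }z=x+y,\qquad \Theta=x+y\ \text{ if }z>x+y.$$

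*Proof.* If $z<x+y$, each length lies strictly between the difference and the sum of the other two. So the second case of (T2) applies to every pair, and gives the stated value.

If $z=x+y$, the first case of (T2) applies to the two shorter elements. All three expressions then equal $o+z$. If $z>x+y$, the two shorter elements have disjoint axes, and (T1) shows that all three expressions equal $x+y$. $\square$

**Lemma 4.2.** *Let $\alpha\beta\gamma=1$, where $\gamma$ is elliptic and $\alpha,\beta$ are hyperbolic with axes not sharing a ray. Then*
$$2\operatorname{dist}(C_\beta,C_\gamma)=\max(0,\|\alpha\|-\|\beta\|),$$
*and likewise with $\alpha$ and $\beta$ exchanged. Also $\langle\alpha,\beta\rangle\ge\min(\|\alpha\|,\|\beta\|)$, with equality if $\|\alpha\|\neq\|\beta\|$.*

*Proof.* The distance formula is (T1) applied to $\beta\gamma$. If $\|\alpha\|>\|\beta\|$, then $C_\beta$ and $C_\gamma$ are disjoint, and (T1) also gives $\langle\alpha,\beta\rangle=\|\beta\|$. The case $\|\beta\|>\|\alpha\|$ is symmetric. If the lengths are equal, then $\|\alpha\beta\|=0$ forces the last case of (T2). $\square$

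## 5. Lengths of peripheral curves

Let $\pi_1X_n$, and hence $\Gamma$, act on a simplicial tree without inversions. Put
$$m_\xi=\|h_\xi\|,\qquad l_\xi=\|\lambda_\xi\|.$$
These numbers are the same at $A$ and $A'$, and at $B$ and $B'$. By (5),
$$l_A=n\,m_A,\qquad l_B=(n-1)\,m_B.$$
If $m_\xi=0$ for some $\xi\ne K,G$, then (5) also gives
$$C_{h_\xi}\subset C_{\lambda_\xi}.\tag{6}$$

If the abelian group $\Gamma_\xi$ contains a hyperbolic element, then it acts by translations on a single axis $\mathcal L_\xi$. When both ends of an edge $\xi\eta$ of $O$ have axes, we write $\langle\xi\eta\rangle$ for their overlap. Equivalent edges have equal overlaps.

**Proposition 5.1.** *Let $n\ge5$ and put $e=(n-1)(n-2)$. Assume that the action fixes no end of the tree, and that $m_K,l_K>0$.*

*(a) If $0<l_G<m_G$, then one of the following holds.*

- *(i) $m_K=l_G$ and $l_K=m_G$.*
- *(ii) There is an integer $u>0$ such that $m_K,l_G\in\{u,(2n-3)u\}$ and*
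$$l_K-m_K=m_G-l_G+2eu.$$

*(b) If $l_G=m_G=0$ and $l_K/m_K$ is an integer, then $T_K(i-1-2e)$ is elliptic.*

*Proof.* First we check that the overlaps along edges of $O$ are finite. Suppose $\mathcal L_\xi$ and $\mathcal L_\eta$ share an end, which is then fixed by $\Gamma_\xi$ and $\Gamma_\eta$. If $\xi$ or $\eta$ is $K$ or $G$, then $\Gamma$ fixes this end by Lemma 2.1, contrary to hypothesis. Otherwise $K\xi\eta$ is a face, and its relation shows that $h_K$ or $\lambda_K$ fixes the end. It is then an end of $\mathcal L_K$, and we are back in the previous situation.

We now consider three cases.

**Case 1: $m_A=m_B=0$.** Apply (T1) to the face $KAB$. The subtrees $C_{h_A}$ and $C_{h_B}$ are joined by a shortest path $[v_A,v_B]\subset\mathcal L_K$ of length $m_K/2$.

Since $l_K>0$, the faces $KB'A$ and $KBA'$ show that $\mathcal L_K$ meets each of $C_{\lambda_A}$ and $C_{\lambda_B}$ in just one point. By (6), these points are $v_A$ and $v_B$. So $[v_A,v_B]$ is also the shortest path between $C_{\lambda_A}$ and $C_{\lambda_B}$. The face $GAB$ now gives $l_G=m_K$.

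This is impossible in (b). In (a), the same argument with $K$ and $G$ exchanged gives $l_K=m_G$, so (i) holds.

**Case 2: exactly one of $m_A,m_B$ is zero.** We show that this cannot happen. We will use only (6) and the fact that $l_\xi\ge4m_\xi$ for $\xi=A,B$. So by symmetry we may assume that $m_B=0<m_A$.

Let $\xi\in\{K,G\}$ satisfy $m_\xi,l_\xi>0$. The edge $\xi A$ lies in one shaded and one white face, whose third vertices are $B$ and $B'$ in some order. The edges $\xi B$ and $\xi B'$ are equivalent, so Lemma 4.2 and (6) give
$$\max(0,l_A-l_\xi)\le\max(0,m_A-m_\xi).\tag{7}$$

Suppose $m_\xi\ne m_A$. The shaded face gives $\langle\xi A\rangle=\min(m_\xi,m_A)$, which is less than $l_A$. The white face gives $\langle\xi A\rangle\ge\min(l_\xi,l_A)$. So $l_\xi\le\min(m_\xi,m_A)$, and this contradicts (7) because $l_A>m_A$. Hence
$$m_\xi=m_A,\qquad l_\xi\ge l_A>m_\xi.$$
In (a), taking $\xi=G$ contradicts $l_G<m_G$.

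In (b), take $\xi=K$. The elements $h_G$ and $h_{B'}$ are elliptic, so by (3) and (T1) the axis $\mathcal L_A$ meets $C_{h_{B'}}\subset C_{\lambda_{B'}}$. Then (2) and (T1) give $l_K\le l_A$. Thus $l_K=l_A$, and $\langle KA\rangle\ge l_A$ by Lemma 4.2.

The two factors on the right of (4) have translation lengths
$$\kappa=\tfrac12(l_A\pm m_A),\qquad \kappa'=l_A\pm m_A,$$
where the two signs need not agree. As $l_A\ge4m_A$, we have $0<\kappa<\kappa'$ and $\kappa<\langle KA\rangle$. By (T2), their product has translation length at least $\kappa'-\kappa>0$. But $T_G(1+i)^2=h_G\lambda_G$ is elliptic, a contradiction.

**Case 3: $m_A,m_B>0$.** Lemma 4.1, applied to the faces $KAB$ and $KB'A$, gives
$$m_B-m_A=\langle KB\rangle-\langle KA\rangle=l_B-l_A.$$
Call this integer $u$. Substituting $l_A=nm_A$ and $l_B=(n-1)m_B$, we find that
$$m_A=(n-2)u,\qquad m_B=m_A+u,\qquad l_B=l_A+u,\qquad l_A-m_A=eu.$$
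In particular $u>0$ and $m_A+m_B=(2n-3)u$.

Next we compute $\langle KB\rangle$ from the faces $KAB$ and $KBA'$:
$$\langle AB\rangle+m_K-m_A=\langle KB\rangle=\langle BA'\rangle+l_K-l_A.$$
Hence
$$l_K-m_K=eu+\langle AB\rangle-\langle BA'\rangle.\tag{8}$$
Also, (T2) applied to the face $KAB$ shows that
$$\langle AB\rangle>m_A\quad\Longrightarrow\quad m_K\in\{u,(2n-3)u\}.\tag{9}$$

*Proof of (a) in Case 3.* Computing $\langle GB\rangle$ from the faces $GAB$ and $GBA'$ in the same way gives
$$l_G-m_G=eu+\langle BA'\rangle-\langle AB\rangle.$$
Adding this to (8) gives the equation in (ii). It remains to find $l_G$ and $m_K$.

The lengths at these two faces have the form $(x,p,p+u)$. Here $(x,p)=(l_G,l_A)$ for the white face, and $(x,p)=(m_G,m_A)$ for the shaded face. For either face, Lemma 4.1 gives the following values of $\langle GB\rangle=\Theta-p$.

| $x<u$ | $x=u$ | $u<x<2p+u$ | $x=2p+u$ | $x>2p+u$ |
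|---|---|---|---|---|
| $x$ | at least $u$ | $\frac12(x+u)$ | at least $p+u$ | $p+u$ |

Recall that $l_G<m_G$. If $l_G<u$, the white face gives $\langle GB\rangle=l_G$, while the shaded face gives a larger value. So $l_G\ge u$.

Suppose $l_G>u$. If $m_G\le2m_A+u$, the white face gives $\frac12(l_G+u)$, and again the shaded face gives a larger value. Hence $m_G>2m_A+u$ and $\langle GB\rangle=m_A+u$. This is less than $l_A+u$, so the white face is in the middle column and $l_G=2m_A+u$. We conclude that $l_G\in\{u,(2n-3)u\}$.

Now use $\langle AB\rangle=\Theta-l_G$ at the white face. If $l_G=u$, this gives $\langle AB\rangle\ge l_A$. If $l_G=2m_A+u$, it gives $\langle AB\rangle=l_A-m_A=(n-1)m_A$. In both cases (9) applies, and (ii) follows.

*Proof of (b) in Case 3.* Lemma 4.2, applied to $GAB$ and $GBA'$, gives $\langle AB\rangle=l_A$ and $\langle BA'\rangle=m_A$. By (8) and (9),
$$l_K-m_K=2eu,\qquad m_K\in\{u,(2n-3)u\}.$$
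Now $l_K/m_K$ is an integer, and $2n-3$ is coprime to $2e$. So $m_K=u$ and $l_K=(1+2e)m_K$.

It remains to compare directions. We have $h_A=h_B^{-1}h_K$ and $m_A<m_B+m_K$. So $\mathcal L_K\cap\mathcal L_B$ is a non-degenerate segment, along which $h_K$ and $h_B$ translate in the same direction.

Similarly, (2) and $l_A<l_B+l_K$ show that $\lambda_K$ and $\lambda_{B'}$ translate in opposite directions. Conjugating by $T_K(1-i)$ gives the same for $\lambda_K$ and $\lambda_B$. Since $\lambda_B=h_B^{1-n}$, the elements $\lambda_K$ and $h_K$ translate in the same direction. Therefore
$$T_K(i-1-2e)^2=\lambda_Kh_K^{-1-2e}$$
is elliptic, and hence so is $T_K(i-1-2e)$. $\square$

## 6. Surfaces with integral boundary slopes

From now on $q>2n$ is odd, and $n\ge5$ is large enough that $L_{n,q}$ and $K_{n,q}$ are hyperbolic.

A two-sided essential surface $F$ in either exterior has a dual tree, on which the fundamental group acts without inversions. The translation length of a peripheral element equals its geometric intersection number with $\partial F$ (see [Sh]).

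The slopes at distance one from $\mu_K=T_K(2)$ are the $T_K(i+j)$ with $j$ odd. So if $F$ has integral slope on $K_{n,q}$, then
$$m_K>0\quad\text{and}\quad l_K/m_K\text{ is a positive odd integer.}\tag{10}$$

### 6.1. The links

*Proof of Theorem 1.1.* The first assertions were proved in Section 3. Let $F=S\cap X_n$. On each boundary torus, $\partial F$ consists of two curves of integral slope. Thus $m_K=2$, and (10) holds.

We claim that the action on the dual tree fixes an end. Let $d$ and $D$ be the algebraic intersection numbers of $h_G$ and $\lambda_G$ with one boundary curve of $F$ on the torus $G$. Then $m_G=2|d|$ and $l_G=2|D|$. Since $\mu_G^2=h_G^q\lambda_G^{2q+1}$ and the slope is integral,
$$qd+(2q+1)D=\pm2.$$
Hence $D\equiv\pm2\pmod q$, and in particular $D\ne0$. Also
$$q|d|\ge(2q+1)|D|-2>q|D|.$$
So $0<l_G<m_G$.

If no end is fixed, Proposition 5.1(a) shows that the integer $|D|=l_G/m_K$ is $1$ or $2n-3$. Neither is congruent to $\pm2$ modulo $q$, because $q>2n\ge10$. This proves the claim.

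Orient every edge of the tree towards the fixed end. This orientation is invariant, so it defines a transverse orientation of $F$. Each meridian acts as a translation of length two, and its axis has the fixed end as one of its ends. So the meridian crosses $F$ twice in the same direction.

On the other hand, $S$ is two-sided in $S^3$. With respect to a transverse orientation of $S$, each meridian crosses $F$ in opposite directions.

Let $S_+$ be the union of the components of $S\setminus L_{n,q}$ on which the two transverse orientations agree, and let $S_-$ be the union of the others. Each component of the link then has $S_+$ on one side and $S_-$ on the other. The closures of $S_\pm$ are the required subsurfaces. $\square$

**Corollary 6.1.** *The link $L_{n,q}$ bounds no non-orientable surface whose orientation double cover is essential in the exterior.*

*Proof.* Apply Theorem 1.1 to the boundary of a regular neighbourhood of such a surface. The double cover of a non-orientable component is connected. It lies on both sides of each link component that it meets, which the theorem does not allow. $\square$

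### 6.2. The knots

*Proof of Theorem 1.2.* In view of Section 3, we need only bound the number of slopes. Let $F$ be a two-sided essential surface in the exterior $E$ of $K_{n,q}$, with non-zero integral slope. The group $\pi_1X_n$ acts on the dual tree through its quotient $\pi_1E$, and (10) holds.

This action fixes no end. Otherwise, translation towards that end would define a homomorphism $\pi_1E\to\mathbb Z$ which is non-zero on the meridian and zero on the slope of $F$. That slope would then be the longitude.

Since $\mu_G$ acts trivially, $q\,m_G=(2q+1)\,l_G$. Suppose that $l_G>0$, so that Proposition 5.1(a) applies.

In case (i) we get $l_K/m_K=(2q+1)/q$, contradicting (10). In case (ii),
$$l_K-m_K-2eu=\frac{q+1}{q}\,l_G.$$
By (10), the left side is an integer multiple of $u$. So $q$ divides $l_G/u\in\{1,2n-3\}$, which is impossible.

Therefore $l_G=m_G=0$. By Proposition 5.1(b), the boundary slope of $F$ is
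$$T_K\big(i-1-2(n-1)(n-2)\big),$$
and this does not depend on $F$. $\square$

**Remark 6.2.** We make no claim that $K_{n,q}$ is a counterexample to Neuwirth's conjecture. We expect the one remaining slope to be realised by a Neuwirth surface disjoint from $G_{n,q}$, though we have not proved this. The proof of Theorem 1.1 avoids such a surface because a Neuwirth surface for the link must contain $G_{n,q}$, which forces $l_G>0$.
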